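\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Outm}{\mathrm{Out}_{\mathfrak m}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\mar}{\mathrm{mar}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Markings and equisingular deformations]{Markings of plane curve germs come from equisingular deformations}
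\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mar\'in and Mattei showed that a topological conjugacy between plane curve germs is homotopic to one that lifts to a homeomorphism of the resolutions. We show that it is homotopic to the transport along a holomorphic equisingular family joining the two curves. This transport can be chosen bi-Lipschitz, and smooth on the resolutions. The deformation is unique up to homotopy and loops of linear maps. So the mapping class group of a germ is the fundamental group of its equisingularity class, modulo linear loops. We compute the subgroup that fixes the branches exactly.
\end{abstract}

\maketitle
\tableofcontents

\section*{Vocabulary}

-- A \emph{curve} is a reduced holomorphic curve germ $S\subset(\C^2,0)$, with branches $S^1,\dots,S^r$. We assume that $S$ is neither smooth nor an ordinary double point.\footnote{In these two cases the group of the complement is free abelian on the meridians, and every marking is represented by a biholomorphism.} Its \emph{resolution} $X\to\C^2$ is the minimal composition of blow-ups for which the total transform $\mc D$ has normal crossings. The exceptional divisor is $\mc E$, and a \emph{node} is a singular point of $\mc E$. We write $\GL$ for $\GL(\C)$.

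-- The \emph{special points} of a component $E$ of $\mc E$ are the singular points of $\mc D$ on $E$. Their number is the \emph{valence} $v(E)$. The set $\mf R$ of \emph{rupture components} consists of those of valence at least $3$. By minimality, $E^2\le-2$ if $v(E)\le2$; in particular $\mf R\neq\emptyset$. For $D\in\mf R$, $A(D^\bullet)$ is the pure mapping class group of the oriented sphere $D$ with its special points.

-- Leave $D\in\mf R$ through a special point, and follow the successive exceptional components $D_1,\dots,D_l$ of valence at most $2$ as far as possible ($l\ge0$). This \emph{string} is a \emph{chain} if it arrives at another rupture component, a \emph{leg} if it arrives at the strict transform of a branch, and a \emph{dead branch} if $v(D_l)=1$. Its \emph{determinant} is $\Delta=\det(-D_i\cdot D_j)_{1\le i,j\le l}$, with $\Delta=1$ if $l=0$. The set of chains, each counted once, is $\mf C$.

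\section{Introduction}

Consider two curves $S$ and $S'$. A \emph{conjugacy} from $S$ to $S'$ is a homeomorphism germ $h$ of $(\C^2,0)$ with $h(S)=S'$ that preserves the orientations of the plane and of the curves. Let $\Gamma_S$ be the fundamental group of the complement of $S$ in a Milnor ball. A conjugacy induces an isomorphism $\Gamma_S\to\Gamma_{S'}$, defined up to inner automorphisms, which is called a \emph{marking} of $S'$ by $S$. The complements are aspherical, so two conjugacies give the same marking exactly when they are homotopic as maps between the complements. The markings of $S$ by itself form the \emph{mapping class group} $\mc G_S$. Those fixing each branch form a subgroup $\mc G_S^0$ of finite index.

These notions are due to Mar\'in and Mattei \cite{MM}. Their main theorem says that every marking has an \emph{excellent} representative. This is a conjugacy that lifts to a homeomorphism of the resolutions, holomorphic near the singular points of $\mc D$ and compatible with given disc fibrations away from them (Definition~\ref{excellent}). They deduce that $\mc G_S^0$ is a quotient of $\prod_{D\in\mf R}A(D^\bullet)\times(\Z^2)^{\mf C}$, and they observe that the kernel can be nontrivial. Lifting theorems of this kind were later obtained for foliations \cite{MM2,MMS}.

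If markings are ignored, more is known. Conjugate curves can be joined by an equisingular deformation (see \cite{Wall}). They are also conjugate by a bi-Lipschitz map, by work of Pham--Teissier, Fernandes and Neumann--Pichon (see \cite{NP}). These results give no control of the homotopy class. Our aim is to obtain all these properties together in every class. We call a holomorphic family of curves \emph{equisingular} if its members are resolved simultaneously by blowing up holomorphic sections.

\begin{thmm}\label{A}
Let $\mf f$ be a marking of $S'$ by $S$. There is a holomorphic equisingular family $(S_t)$, over a neighbourhood of $[0,1]$ in $\C$, with $S_0=S$ and $S_1=S'$, and there is an isotopy of conjugacies $h_t$ from $S$ to $S_t$, $t\in[0,1]$, such that:
\begin{enumerate}[\rm(i)]
\item $h_0$ is the identity and $h_1$ represents $\mf f$;
\item each $h_t$ lifts to a $C^\infty$ diffeomorphism of the resolutions;
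\item each $h_t$ is a bi-Lipschitz germ of $(\C^2,0)$;
\item $h_1$ is excellent, for Hopf systems of $S$ and $S'$ given in advance.
\end{enumerate}
\end{thmm}

The deformation is essentially unique. The \emph{cluster} of a curve consists of the points blown up in its resolution and the points where its strict transform meets $\mc E$. The clusters of the curves conjugate to $S$ form a connected complex manifold $\mc Y_S$, on which $\GL$ acts. This is a finite-dimensional model of the equisingularity class, since the curves with a given cluster are parametrized by a vector space. Clusters equipped with a marking by $S$ form a covering $\mc Y_S^{\mar}\to\mc Y_S$ with group $\mc G_S$. Put $n=\#\mf R$.

\begin{thmm}\label{B}
Transport along loops gives an exact sequence
\[
\pi_1(\GL)\longrightarrow\pi_1(\mc Y_S)\longrightarrow\mc G_S\longrightarrow1 .
\]
If $n\ge2$, every orbit map $\GL\to\mc Y_S^{\mar}$ is a homotopy equivalence. If $n=1$, the homotopy quotient of $\mc Y_S^{\mar}$ by $\GL$ is a $K(\Z,2)$.
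\end{thmm}

Thus for $n\ge2$ the homotopy quotient of the equisingularity class by $\GL$ is a classifying space for $\mc G_S$, as the moduli stack of Riemann surfaces is for the usual mapping class group. We can also replace the epimorphism of \cite{MM} by an isomorphism.

\begin{thmm}\label{C}
If $\mf R=\{D\}$, then $\mc G_S^0\cong A(D^\bullet)$. If $n\ge2$, then
\[
\mc G_S^0\;\cong\;\prod_{D\in\mf R}A(D^\bullet)\times\Z^{n-2}\times\Z/d\Z ,
\]
where $d$ is the greatest common divisor of the determinants of the chains.
\end{thmm}

Both sides of Theorem~\ref{B} have relatives in the literature. On the topological side, Havens and Koytcheff \cite{HK}, extending work of Hatcher and Budney, compute spaces of smooth links recursively from the JSJ decomposition. Their answers are built from braid groups and torus twists, like Theorem~\ref{C}. On the holomorphic side, varieties of clusters are studied in \cite{Roe,KP}, and Boalch, Dou\c cot and Rembado \cite{BDR} compute fundamental groups of spaces of Puiseux data. To our knowledge, the identification of the two sides is new. Other kinds of marked singularities have been considered. Genzmer \cite{Gen} retains only the bijection of branches. Hertling \cite{Her} marks Milnor lattices, and conjectured that the resulting moduli spaces are connected. Theorem~\ref{A} is an analogue of that statement for the markings of \cite{MM}.

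Our proof does not use the main theorem of \cite{MM}. It borrows real oriented blow-ups from A'Campo \cite{AC}, the analysis of automorphisms of graphs of groups from Bass--Jiang and Levitt \cite{BJ,Lev}, and a normal form for the metric from Hsiang--Pati \cite{HP}. We work with germs throughout, whereas \cite{MM} also extends the representative to Milnor tubes. We do not settle the question, raised in \cite{MM}, of whether arbitrary conjugacies with the same marking are isotopic.

\medskip
The paper is organized as follows.

-- Section~\ref{s2} introduces the space of clusters, transport and Hopf systems.

-- Section~\ref{s3} studies the automorphisms of $\Gamma_S$ that preserve the meridians.

-- Section~\ref{s4} shows that they all come from loops of clusters, and proves Theorem~\ref{A}.

-- Section~\ref{s5} proves Theorems~\ref{B} and~\ref{C} and gives examples.

\section{Marked curve germs and their deformations}\label{s2}

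\subsection{Clusters}
Write the resolution as $X=X_N\to\dots\to X_0=\C^2$, where $X_i\to X_{i-1}$ blows up a point $q_i$ and creates the component $E_i$. We identify $E_i$ with its strict transforms. Let $p_k$ be the point where the strict transform of $S^k$ meets $\mc E$. The \emph{pattern} of the cluster $(q_1,\dots,q_N,p_1,\dots,p_r)$ records which components $E_i$ pass through each of its points.

The points where $E_i$ meets older components in $X_i$ are its \emph{corners}. There are at most two of them. Its other special points are \emph{free}: they are the points of the cluster lying on $E_i$ and on no other exceptional component.

Let $Y$ be the set of all sequences of infinitely near points with the pattern of $S$. Such a sequence is built by choosing, for $i=1,\dots,N$ in turn, the free special points of $E_i$. They must be distinct and differ from the corners. Hence $Y$ is an iterated bundle of configuration spaces, and so a connected complex manifold. It carries a holomorphic family of surfaces $X_{\mathbf q}$, $\mathbf q\in Y$. The curves with cluster $\mathbf q$ are obtained by choosing a smooth germ transverse to $\mc E$ at each $p_k$.

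Each $q_i$ lies on some branch, so a numbering of the branches determines the numbering of a cluster. We use the following classical theorem of Zariski and Lejeune-Jalabert (see \cite{Wall}): \emph{two curves with numbered branches are conjugate, respecting the numbering, if and only if their clusters have the same pattern.} The finite group of permutations of the branches that preserve the pattern acts freely on $Y$ by renumbering. The action is holomorphic, since blow-ups of disjoint sections commute. The quotient is $\mc Y_S$.

\subsection{Transport}
Let $\widehat X$ be the real oriented blow-up of $X$ along $\mc E$. Locally it is obtained by writing the equation of each component in polar coordinates. Its boundary $\Sigma$ is homeomorphic to the $3$-sphere and projects onto $\mc E$. Let $M\subset\Sigma$ be the complement of the circles above $p_1,\dots,p_r$. It depends only on the cluster.

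The part $M_E$ of $M$ above a component $E$ is canonically the circle bundle of the normal bundle $N_E$. Its base is $E$, blown up in the real oriented sense at the nodes and punctured at the points $p_k$. Above a node $s=E\cap E'$ lies the torus
\[
\mathbb T_s=M_E\cap M_{E'}=S(T_sE)\times S(T_sE'),
\]
where $S(\cdot)$ denotes the circle of rays.

Collars of $\Sigma$ adapted to the strict transform of $S$ form a basis of neighbourhoods of $\Sigma$. So do the preimages of Milnor balls. Therefore $\pi_1(M)=\Gamma_S$, canonically up to inner automorphisms. Diffeomorphisms of resolutions that preserve the exceptional divisors lift to the real blow-ups. If they also preserve the total transforms, the lifts are compatible with this identification.

Vector fields on $Y$ lift locally to smooth fields on the family $(X_{\mathbf q})$ that are tangent to the components of $\mc E$ and to the sections $p_k$. So the manifolds $M_{\mathbf q}$ form a locally trivial bundle over $Y$. A path $\gamma$ from the cluster of $S$ to that of $S'$ thus defines an outer isomorphism
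\[
\mu(\gamma):\Gamma_S\to\Gamma_{S'},
\]
its \emph{transport}. It sends the conjugacy class of the positive meridian $\mf m_k$ of $S^k$ to that of the $k$-th branch of $S'$. We compose loops so that $\mu$ is a homomorphism.

A conjugacy also sends positive meridians to positive meridians \cite[\S3.3]{MM}, because these generate the local fundamental groups at the smooth points of the curves. Let $\Outm(\Gamma_S)\subset\Out(\Gamma_S)$ be the subgroup fixing the conjugacy class of each $\mf m_k$. Then
\begin{equation}\label{incl}
\mu(\pi_1Y)\subset\Outm(\Gamma_S),\qquad \mc G_S^0\subset\Outm(\Gamma_S).
\end{equation}

\subsection{Hopf systems and excellent conjugacies}

\begin{defn}\label{excellent}
A \emph{Hopf system} for $S$ assigns two objects to each component $E$ of $\mc E$. The first is a smooth retraction $\rho_E$ of a neighbourhood of $E$ onto $E$. The second is a compact set $K_E\subset E$, obtained by removing the interiors of disjoint smooth closed discs around the special points.

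Given Hopf systems for $S$ and $S'$, a conjugacy is \emph{excellent} if it lifts to a homeomorphism germ $\phi:(X,\mc E)\to(X',\mc E')$ such that:
\begin{enumerate}[(a)]
\item $\phi$ is holomorphic near each singular point of $\mc D$;
\item for each $E$, $\phi(K_E)=K'_{\phi(E)}$, and $\rho'_{\phi(E)}\circ\phi=\phi\circ\rho_E$ near $K_E$.
\end{enumerate}
\end{defn}

\section{Topology of the complement}\label{s3}

Write $\Gamma=\Gamma_S=\pi_1(M)$. Let $\lk:\Gamma\to\Z$ be the winding number of a reduced equation $f$ of $S$. The meridians generate $H_1(M)$, so $\lk$ is invariant under $\Outm(\Gamma)$. The oriented fibre $c_E$ of $M_E$ satisfies $\lk(c_E)=\ord_Ef>0$. Fix a root $D_*\in\mf R$, and orient all nodes and chains away from it.

\subsection{Seifert blocks}
We recall the plumbing description of $\Gamma$ \cite{Mum,EN}. Consider a string $D_1,\dots,D_l$ issuing from $D_0=D\in\mf R$. The piece $M_{D_j}$ is a thickened torus if $v(D_j)=2$, and a solid torus if $v(D_j)=1$. So the tori along the string have a common homology group $\Z^2$. It contains classes $c_0,\dots,c_{l+1}$, any two consecutive ones forming a basis, with
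\[
c_{j-1}+(D_j^2)\,c_j+c_{j+1}=0\qquad(1\le j\le l).
\]
Here $c_j=c_{D_j}$ for $j\le l$. The last class $c_{l+1}$ is $c_{D'}$ for a chain ending at $D'$, and $\mf m_k$ for a leg ending at $S^k$. For a dead branch it is the class killed by the solid torus. Since $D_j^2\le-2$, the recursion gives
\begin{equation}\label{string}
c_{l+1}=\Delta c_1-b\,c_D,\qquad \Delta\ge l+1,\qquad\gcd(b,\Delta)=1,
\end{equation}
where $\Delta$ is the determinant of the string.

Let $B_D$ be the union of $M_D$ and of the pieces above its legs and dead branches. With $v=v(D)$, its group is
\[
\Gamma_D=\bigl\langle c_D,a_1,\dots,a_v\ \big|\ c_D\text{ central},\ a_1\cdots a_v=c_D^{-D^2},\ a_i^{\Delta_i}=c_D^{b_i}\ (i\in I)\bigr\rangle,
\]
where $a_i$ is the class $c_1$ of the $i$-th string and $I$ indexes the dead branches. At least one string is not a dead branch.

The integers $\Delta_i\ge2$, $i\in I$, are pairwise coprime. To see this, eliminate one generator $a_j$ with $j\notin I$. The remaining relations of $H_1(B_D)$ are independent over $\Q$. If a prime divided two of the $\Delta_i$, the relations would be dependent modulo this prime, and $H_1(B_D)$ would have torsion. This is impossible by Alexander duality in $\Sigma$.

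It follows that $2-v+\sum_{i\in I}1/\Delta_i<0$. Hence $F_D=\Gamma_D/\langle c_D\rangle$ is a non-elementary Fuchsian group. It uniformizes $D$, with a cone point of order $\Delta_i$ for each $i\in I$ and a cusp at every other special point. For $i\notin I$, the subgroup $P_i=\langle c_D,a_i\rangle\cong\Z^2$ is the full preimage of the corresponding cusp group. By van Kampen's theorem, $\Gamma$ is the fundamental group of a tree of groups. The underlying tree $\mc J$ has vertex set $\mf R$ and edge set $\mf C$. The vertex groups are the $\Gamma_D$, and the group $\Gamma_C\cong\Z^2$ of a chain is the corresponding $P_i$ at either end.

We shall use the Dehn--Nielsen--Baer theorem for orbifolds.

\begin{thm}[\cite{Zie,MH}]\label{DNB}
Let $F$ be the group of an orientable hyperbolic $2$-orbifold of finite area. Consider the homeomorphisms of the underlying punctured surface that permute the cone points and preserve their orders, up to isotopy relative to the cone points. They form a group that maps isomorphically onto the group of outer automorphisms of $F$ preserving the set of parabolic elements.
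\end{thm}

\subsection{Centralizers}
Let $\wt{\mc J}$ be the Bass--Serre tree \cite{Ser}. The stabilizer $\Gamma_{\mathsf v}$ of a vertex is conjugate to some $\Gamma_D$. Its centre is generated by the corresponding conjugate $c_{\mathsf v}$ of $c_D$.

\begin{lem}\label{cent}
\begin{enumerate}[\rm(a)]
\item $\Gamma_D$ is its own normalizer in $\Gamma$, and its centralizer is $\langle c_D\rangle$. Each $\Gamma_C$ is its own centralizer.
\item A meridian fixes exactly one vertex of $\wt{\mc J}$.
\item Every automorphism $\theta$ of $\Gamma$ induces a $\theta$-equivariant automorphism of $\wt{\mc J}$.
\end{enumerate}
\end{lem}

\begin{proof}
Distinct edges at $\mathsf v$ correspond to distinct parabolic points of the Fuchsian group. Their stabilizers therefore meet in $\langle c_{\mathsf v}\rangle$. For adjacent vertices, $\langle c_{\mathsf v}\rangle\cap\langle c_{\mathsf w}\rangle=1$ by \eqref{string}. So the pointwise stabilizer of a segment of length $1$, $2$ or $3$ is respectively $\Z^2$, $\Z$ or trivial. In particular, the fixed set of $\Gamma_D$ is one vertex and that of $\Gamma_C$ is one edge. This gives (a).

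By \eqref{string}, a meridian projects to a parabolic element at the cusp of a leg. It thus fixes a vertex and no edge at that vertex. This gives (b).

For (c), we show that the vertex stabilizers are exactly the non-abelian centralizers of elements $g\ne1$. If $g$ has no fixed point, its centralizer acts faithfully by translations on its axis, and is cyclic. Otherwise the fixed tree of $g$ is bounded. The centralizer fixes the centre of this tree, so it lies in some $\Gamma_{\mathsf v}$. If $g\in\langle c_{\mathsf v}\rangle$, it equals $\Gamma_{\mathsf v}$. If not, the image of $g$ in the Fuchsian group has cyclic centralizer, so the centralizer of $g$ is abelian. Conversely, the centralizer of $c_{\mathsf v}$ contains $\Gamma_{\mathsf v}$, so it is a vertex stabilizer, and it must be $\Gamma_{\mathsf v}$.

Thus $\theta$ permutes the vertices. It preserves adjacency, since two vertices are adjacent exactly when their stabilizers meet in a copy of $\Z^2$.
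\end{proof}

\subsection{Automorphisms preserving the meridians}
Let $z=(z_C)\in\bigoplus_{C\in\mf C}\Gamma_C$. For $D\in\mf R$ put $w_D=z_{C_1}\cdots z_{C_j}$, where $C_1,\dots,C_j$ is the path from $D_*$ to $D$. Conjugation by $w_D$ on each $\Gamma_D$ defines an automorphism $\theta_z$ of $\Gamma$, and $z\mapsto\theta_z$ is a homomorphism. Geometrically, $\theta_z$ is the product of the Dehn twists in the directions $z_C$ along one torus in each chain. Define
\begin{equation}\label{kappa}
\kappa:\Z^{\mf R}\to\bigoplus_{C\in\mf C}\Gamma_C,\qquad\kappa(k)_C=k_{D'}c_{D'}-k_Dc_D
\end{equation}
for a chain $C$ going from $D$ to $D'$.

\begin{prop}\label{exact}
The induced outer actions on the groups $F_D$ define a homomorphism $\res$, and the following sequence is exact:
\[
\Z^{\mf R}\xrightarrow{\ \kappa\ }\bigoplus_{C\in\mf C}\Gamma_C\xrightarrow{\ z\mapsto\theta_z\ }\Outm(\Gamma)\xrightarrow{\ \res\ }\prod_{D\in\mf R}A(D^\bullet).
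\]
\end{prop}

\begin{proof}
Let $\theta$ represent an element of $\Outm(\Gamma)$.

\emph{Step 1: $\theta$ acts trivially on $\mc J$.} By Lemma~\ref{cent}, $\theta$ acts on $\mc J$ and fixes each vertex carrying a leg. So it fixes the subtree $\mc J_0$ spanned by these vertices.

A rupture component $D$ has a free special point, and some branch passes through that point. Hence, in the dual tree of $\mc D$, the component $D$ lies on the geodesic from $E_1$ to the strict transform of this branch. This geodesic enters the corresponding leg through a vertex of $\mc J_0$. Therefore all vertices outside $\mc J_0$ lie on the geodesic from $E_1$ to $\mc J_0$. They are distinguished by their distances to $\mc J_0$, so they are fixed as well.

\emph{Step 2: definition of $\res$.} Fix $D$. By Step 1 we can compose $\theta$ with an inner automorphism so that it preserves $\Gamma_D$. By Lemma~\ref{cent}(a), the resulting class in $\Out(\Gamma_D)$ is well defined. It fixes $c_D$, because it preserves the centre and $\lk$.

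Let $i\notin I$. Suppose that the $i$-th string is a chain ending at $D'$. After a further conjugation in $\Gamma_D$, $\theta$ fixes the corresponding edge of $\wt{\mc J}$. It then preserves $P_i$ and fixes $c_D$ and $c_{D'}$.

Suppose instead that the string is a leg, with meridian $\mf m_k\in P_i$. Then $\theta(\mf m_k)=g\mf m_kg^{-1}$, and $g\in\Gamma_D$ by Lemma~\ref{cent}(b). After a further conjugation in $\Gamma_D$, $\theta$ fixes $c_D$ and $\mf m_k$. It then preserves $P_i$, which is the centralizer of $\mf m_k$ in $\Gamma_D$.

In both cases $\theta$ is now the identity on $P_i$, by \eqref{string}. So the induced automorphism of $F_D$ fixes the conjugacy class of each positive cusp generator. By Theorem~\ref{DNB} it comes from a unique mapping class. This class fixes each cusp and preserves orientation. It also fixes each cone point, since their orders are distinct. It is therefore an element $\res_D(\theta)$ of $A(D^\bullet)$.

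\emph{Step 3: the kernel of $\res$.} Clearly $\res(\theta_z)=1$. Conversely, suppose $\res(\theta)=1$. Up to an inner automorphism, $\theta$ acts on $\Gamma_D$ by $g\mapsto gc_D^{\lambda(g)}$ for some integers $\lambda(g)$. Applying $\lk$ gives $\lambda=0$. So $\theta$ agrees on each $\Gamma_D$ with conjugation by some $w_D\in\Gamma$, and we may assume $w_{D_*}=1$. For a chain $C$ from $D$ to $D'$, the element $z_C=w_D^{-1}w_{D'}$ centralizes $\Gamma_C$. It thus lies in $\Gamma_C$, and $\theta=\theta_z$.

\emph{Step 4: relations between twists.} By Lemma~\ref{cent}(a), $\theta_z$ is conjugation by $g$ if and only if $w_D=gc_D^{k_D}$ for all $D$, with $k_D\in\Z$. Such $g$ and $k$ exist if and only if $z$ is in the image of $\kappa$.
\end{proof}

\section{Proof of the main theorem}\label{s4}

We first add frames to the clusters, which gives a space with a simple homotopy type. Next we compute transport on this space and compare it with Proposition~\ref{exact}. We then turn paths of clusters into holomorphic families of curves. Finally we trivialize these families with the required regularity.

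\subsection{Framed clusters}
Order the special points of each $E_i$, corners first. They are lines in $V_i=T_{q_i}X_{i-1}$. A \emph{frame} is a linear isomorphism $g_i:\C^2\to V_i$ sending $e_1$, $e_2$, $e_1+e_2$ into the first three of these lines, as far as they exist. Clusters with a frame at each $q_i$ form a principal bundle $\wt Y\to Y$ under the connected group $G=\prod_EG_E$. Here $G_E\subset\GL$ is the triangular, diagonal or scalar subgroup, according as $v(E)=1$, $v(E)=2$ or $v(E)\ge3$.

The special lines after the second are spanned by vectors $g_i(e_1+\lambda e_2)$, with $\lambda=1$ for the third. The later values of $\lambda$ form a point $m_i$ of the space $\mc M_i$ of $v(E_i)-3$ distinct ordered points of $\C\setminus\{0,1\}$. If $v(E_i)\le3$, then $\mc M_i$ is a point. Put $m=(m_i)\in\mc M=\prod_i\mc M_i$. The space $\mc M$ is aspherical, and the monodromy of the pointed spheres is an isomorphism \cite{Bir}
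\begin{equation}\label{birman}
\pi_1(\mc M)\xrightarrow{\ \sim\ }\prod_{D\in\mf R}A(D^\bullet).
\end{equation}

To a special point $p$ of $E=E_i$ we attach a basis $(a_p,b_p)$ of $\C^2$. It is $(e_1,e_2)$ for the first point, $(e_2,e_1)$ for the second, and $(e_1+\lambda e_2,e_2)$ for the others. In $X_i$ we have $N_{E,p}=p$ and $T_pE=\mathrm{Hom}(p,V_i/p)$. So we get nonzero vectors
\[
\nu_{E,p}=g_ia_p\in N_{E,p},\qquad\tau_{E,p}=(g_ia_p\mapsto g_ib_p)\in T_pE .
\]
A later blow-up at $p$ replaces $N_{E,p}$ by $N_{E,p}\otimes(T_pE)^{-1}$. We then replace $\nu_{E,p}$ by $\nu_{E,p}/\tau_{E,p}$, and keep $\tau_{E,p}$.

At a node $s=E\cap E'$ of any $X_i$ we have $N_{E,s}=T_sE'$. This gives two nonzero numbers
\[
d_{E,s}=\nu_{E,s}/\tau_{E',s},\qquad d_{E',s}=\nu_{E',s}/\tau_{E,s}.
\]
For a node of $X$, oriented from $E$ to $E'$, put $\delta_s=(d_{E',s},d_{E,s}^{-1})\in(\C^*)^2$. This is the diagonal automorphism of $T_sE\oplus T_sE'$ that takes $(\tau_{E,s},\nu_{E,s})$ to $(\nu_{E',s},\tau_{E',s})$. Put $\delta=(\delta_s)\in\mathbf T=\prod_s(\C^*)^2$.

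\begin{prop}\label{theta}
The map
\[
\Theta=(g_1,\delta,m):\wt Y\longrightarrow\GL\times\mathbf T\times\mc M
\]
is a fibration with contractible fibres. It is $\GL$-equivariant, for the trivial action on $\mathbf T\times\mc M$.
\end{prop}

\begin{proof}
Equivariance is clear. A framed cluster is built by choosing $(g_i,m_i)$ for $i=1,\dots,N$ in turn. The frame $g_i$ is constrained only by the corners, and $(g_i,m_i)$ determines the free special points of $E_i$. Let $\wt Y_i$ be the space of the first $i$ choices. Let $\Theta_i$ record $g_1$, the points $m_1,\dots,m_i$, and the numbers $d$ at the nodes of $X_i$. Then $\Theta_1$ is an isomorphism, and $\Theta_N$ is $\Theta$ up to inverting some coordinates.

Let $i\ge2$. Write $F=E_i$, $a=g_ie_1$ and $b=g_ie_2$.

Suppose that $q_i$ lies on a single component $E$, with vectors $\tau,\nu$ at that point. Then $a\in T_{q_i}E$. Put $\alpha=a/\tau$ and $\beta=\bar b/\nu$, where $\bar b$ is the class of $b$ in $N_{E,q_i}$. The frames with given $(\alpha,\beta)\in(\C^*)^2$ form an affine line. At the new node, $\nu_F=a$ and $\tau_F=\bar b/a$, so
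\[
(d_F,d_E)=(\alpha,\alpha/\beta).
\]

Suppose that $q_i=E\cap E'$, with $a$ tangent to $E$ and $b$ tangent to $E'$. The frames are parametrized by $\alpha=a/\tau_E$ and $\beta=b/\tau_{E'}$. The numbers $d_E,d_{E'}$ at $q_i$ are replaced by four numbers at the two new nodes. The same computation shows that these are
\[
(\alpha,\ d_E\,\alpha/\beta,\ \beta,\ d_{E'}\,\beta/\alpha).
\]
As a function of $(d_E,d_{E'},\alpha,\beta)$, this is an automorphism of $(\C^*)^4$.

In both cases the map $\wt Y_i\to\wt Y_{i-1}\times(\C^*)^2\times\mc M_i$ given by $(\alpha,\beta,m_i)$ is an affine line bundle or an isomorphism. The map $\Theta_i$ is its composite with $\Theta_{i-1}\times\mathrm{id}$ and an automorphism of the target. The result follows by induction.
\end{proof}

An element of $G_E$ leaves $m$ unchanged. At each node $s$ of $E$ it multiplies the pair $(\tau_{E,s},\nu_{E,s})$ by a pair of characters $\chi_{E,s}$, and it does not affect the vectors of the other components. So $G$ acts on $\delta$ through a homomorphism $G\to\mathbf T$. Let $\partial:\pi_1G\to\pi_1\mathbf T$ be the induced map. The homotopy sequence of $\wt Y\to Y$ and Proposition~\ref{theta} give
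\begin{equation}\label{Q}
Q:=\coker(\pi_1\GL\to\pi_1Y)\;\cong\;\coker\partial\times\pi_1\mc M .
\end{equation}
The transport of a loop in a $\GL$-orbit is trivial, since the action trivializes the bundle $(M_{\mathbf q})$ along it. So $\mu$ is defined on $Q$.

\subsection{Computation of the transport}
The action of $(\C^*)^2$ on $\mathbb T_s$ identifies $\pi_1\mathbf T$ with $\bigoplus_sH_1(\mathbb T_s)$. Define
\[
\sigma:\pi_1\mathbf T\to\bigoplus_{C\in\mf C}\Gamma_C
\]
by adding the classes along each chain, and discarding those on legs and dead branches.

\begin{lem}\label{sigma}
The map $\sigma$ induces an isomorphism $\coker\partial\cong\coker\kappa$. Moreover $\ker\partial\cong\ker\kappa$.
\end{lem}

\begin{proof}
Let $s$ be a node on $E$, and let $g\in G_E$. Let $\alpha$ be the eigenvalue of $g$ on the line corresponding to $s$, and $\beta$ its other eigenvalue. If this point of $E$ is blown up $j$ times, then
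\[
\chi_{E,s}(g)=\bigl(\beta/\alpha,\ \alpha(\beta/\alpha)^{-j}\bigr).
\]
For $v(E)\le2$, the map $\chi_{E,s}$ is therefore an isomorphism on $\pi_1$. If such an $E$ has two nodes, a loop in $G_E$ gives homologous classes in the two tori, since both are orbits of the loop acting on $M_E$.

Let $L=\bigoplus_{v(E)\le2}\pi_1G_E$. Along a string, identify all the groups $\pi_1G_{D_j}$ and $H_1(\mathbb T_s)$ with one copy of $\Z^2$. On a chain, $\partial|_L$ is then
\[
(h_1,\dots,h_l)\mapsto(h_1,\,h_2-h_1,\,\dots,\,h_l-h_{l-1},\,-h_l).
\]
On a leg or a dead branch it is the same map without the last entry, and is bijective. Hence $\partial$ maps $L$ isomorphically onto $\ker\sigma$. Also $\sigma$ is onto.

For $D\in\mf R$ we have $\chi_{D,s}(\alpha)=(1,\alpha)$, so the generator of $\pi_1G_D$ gives the fibre $c_D$ at each node of $D$. Thus $\sigma\partial$ induces $\kappa$ on $\pi_1G/L=\Z^{\mf R}$. Both assertions follow.
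\end{proof}

\begin{lem}\label{mono}
Let $\gamma$ be a loop in $\wt Y$ based above the cluster of $S$.
\begin{enumerate}[\rm(a)]
\item $\res(\mu(\gamma))$ is the image of $[m\circ\gamma]$ under \eqref{birman}.
\item If $m\circ\gamma$ is constant, then $\mu(\gamma)=\theta_z$ with $z=\sigma[\delta\circ\gamma]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A smooth trivialization along $\gamma$ ends with a diffeomorphism $\phi$ of $(X,\mc E)$ that preserves every component and special point. Its lift to $M$ preserves $B_D$, and covers $\phi|_D$ on $M_D$. The map $\pi_1(M_D)\to F_D$ is onto. So the action on $F_D$ is that of $\phi|_D$, which is the monodromy of the pointed sphere $D$.

(b) Let $E=E_i$. Since $m$ is constant, $g_i(t)g_i(0)^{-1}$ respects the special points. Now $N_E$ is the tautological bundle twisted by a fixed combination of these points. So this linear map induces an isomorphism of normal bundles that respects the vectors $\tau$ and $\nu$. We obtain homeomorphisms $\psi_{E,t}:M_E(0)\to M_E(t)$ with $\psi_{E,0}=\psi_{E,1}=\mathrm{id}$.

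At a node $s$ oriented from $E$ to $E'$, the map $\psi_{E,t}^{-1}\psi_{E',t}$ is the translation of $\mathbb T_s$ by $\delta_s(t)/\delta_s(0)$. Choose a collar $\mathbb T_s\times[0,1]$ of $\mathbb T_s$ in $M_{E'}(0)$. On it, precompose $\psi_{E',t}$ with
\[
(p,\lambda)\mapsto\bigl(\delta_s(0)\,\delta_s((1-\lambda)t)^{-1}\cdot p,\ \lambda\bigr).
\]
The corrected maps glue to a trivialization of the bundle $(M_{\mathbf q})$ along $\gamma$. At $t=1$ we get the product of the Dehn twists along the tori $\mathbb T_s$ in the directions $[\delta_s\circ\gamma]$.

Twists on the same chain add up. A twist on a leg or a dead branch acts trivially on $\Gamma$, since $\pi_1(\mathbb T_s)$ maps onto the group of the part of $M$ beyond $\mathbb T_s$. Hence $\mu(\gamma)=\theta_z$.
\end{proof}

\begin{thm}\label{iso}
Transport is an isomorphism $\mu:Q\to\Outm(\Gamma_S)$.
\end{thm}

\begin{proof}
By Proposition~\ref{theta}, every element of the factor $\coker\partial$ in \eqref{Q} is represented by a loop with $m$ constant. By Lemma~\ref{mono}(b), Lemma~\ref{sigma} and Proposition~\ref{exact}, $\mu$ maps this factor isomorphically onto $\ker(\res)$. By Lemma~\ref{mono}(a), $\res\circ\mu$ maps the other factor $\pi_1\mc M$ isomorphically onto $\prod_DA(D^\bullet)$. So $\mu$ is bijective.
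\end{proof}

\subsection{From paths to holomorphic families}

\begin{lem}\label{family}
Let $\gamma$ be a path in $Y$ from the cluster of $S$ to that of $S'$. There is a holomorphic equisingular family $(S_t)$ over a neighbourhood of $[0,1]$ in $\C$, with $S_0=S$ and $S_1=S'$, whose clusters for $t\in[0,1]$ form a path homotopic to $\gamma$ with fixed ends.
\end{lem}

\begin{proof}
For each framed cluster we define charts $\zeta_i:(\C^2,0)\to(X_{i-1},q_i)$ with differential $g_i$, in which the exceptional components are coordinate axes. Start with $\zeta_1=g_1$. If $p$ is a special point of $E_i$, the map
\[
(u,v)\mapsto\zeta_i\bigl(u(a_p+vb_p)\bigr)
\]
lifts to a chart $\zeta_{i,p}$ of $X_i$ at $p$. In it $E_i=\{u=0\}$, and the other exceptional component through $p$, if any, is $\{v=0\}$. A centre $q_j$ with $j>1$ is a special point $p$ of the youngest component $E_i$ through it, and $X_{j-1}=X_i$ near this point. Put $\zeta_j=\zeta_{i,p}\circ k_j$, where $k_j$ is the linear map for which $d\zeta_j=g_j$.

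The matrix $k_j$ ranges over the invertible matrices sending one or two prescribed axes to prescribed axes. So $(g_1,k_2,\dots,k_N,m)$ identifies $\wt Y$ with an open subset of a complex vector space. All the charts depend holomorphically on these coordinates.

Lift $\gamma$ to $\wt Y$ and approximate the lift by a polynomial path with the same ends. This path extends holomorphically to a neighbourhood of $[0,1]$, with values in $\wt Y$. In the charts at $p_k$, the strict transforms of $S$ and $S'$ are graphs $v=\varphi_k(u)$ and $v=\wt\varphi_k(u)$. Let $S_t$ be the image in $\C^2$ of the graphs $v=(1-t)\varphi_k(u)+t\wt\varphi_k(u)$, for $1\le k\le r$.
\end{proof}

\subsection{Trivialization}
We begin with a criterion for a conjugacy to be bi-Lipschitz.

\begin{lem}\label{lip}
Let $S$ and $S'$ have the same pattern. Let $x$ be a linear form whose kernel is tangent to neither curve. Let $\phi:(X,\mc E)\to(X',\mc E')$ be a smooth diffeomorphism germ with $\phi(E_i)=E_i'$ for all $i$. If $x\circ\phi=x$ near $E_2\cup\dots\cup E_N$, then the induced homeomorphism germ $h$ of $(\C^2,0)$ is bi-Lipschitz.
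\end{lem}

\begin{proof}
We work near a point $p\in\mc E$, and write $\asymp$ for equality up to a factor bounded above and below. Let $g$ be a smooth metric on $X$. Off $\mc E$, put $g_{\log}=g+\sum|du/u|^2$, where $u$ runs over local equations of the exceptional components through $p$. If $u'$ is an equation of the corresponding component of $\mc E'$, then $u'\circ\phi=au+b\bar u$ with $a,b$ smooth. Hence $|u'\circ\phi|=O(|u|)$ and $|d(u'\circ\phi)|^2=O(|du|^2+|u|^2g)$. The same holds for $\phi^{-1}$. Therefore
\begin{equation}\label{loginv}
|u'\circ\phi|\asymp|u|,\qquad\phi^*g'_{\log}\asymp g_{\log}.
\end{equation}

Complete $x$ to linear coordinates $(x,y)$, and let $e=|dx|^2+|dy|^2$, pulled back to $X$ or $X'$. If $p$ lies on no exceptional component other than $E_1$, then near $p$ the surface $X$ is a single blow-up. There $e\asymp|u|^2g_{\log}$, and \eqref{loginv} gives $\phi^*e\asymp e$.

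Now let $p\in E_2\cup\dots\cup E_N$. Near $p$ the function $w=y/x$ is holomorphic, and $x$ is a unit times a nonconstant monomial in the equations $u$. So $dx/x$ is part of a local basis $(dx/x,\omega)$ of $\Omega^1(\log\mc E)$. Write $dw=\alpha\,dx/x+\beta\omega$ and put $J=x\beta$. Then $dy=(w+\alpha)\,dx+J\omega$. Since $J=O(|x|)$, we get
\[
e\;\asymp\;|dx|^2+|J\omega|^2\;\asymp\;|dx|^2+|J|^2g_{\log}.
\]
We also have $dx\wedge dy=xJ\,(dx/x)\wedge\omega$. So the divisor of $J$ is
\[
\sum_E\bigl(\ord_E(dx\wedge dy)+1-\ord_Ex\bigr)E,
\]
whose coefficients depend only on the pattern. Thus \eqref{loginv} and $x\circ\phi=x$ again give $\phi^*e\asymp e$.

By compactness of $\mc E$, the differentials of $h$ and $h^{-1}$ are bounded on punctured balls. Both maps are continuous at $0$, so both are Lipschitz.
\end{proof}

\begin{prop}\label{triv}
Let $(S_t)$ be a family as in Lemma~\ref{family}, and fix Hopf systems for $S_0$ and $S_1$. There is an isotopy of conjugacies $h_t$ from $S_0$ to $S_t$, with $h_0=\mathrm{id}$, that satisfies {\rm(ii)--(iv)} of Theorem~\ref{A}. The marking represented by $h_1$ is $\mu(\gamma)$.
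\end{prop}

\begin{proof}
For $t\in[0,1]$, the tangent lines of the $S_t$ trace finitely many smooth paths in $\mathbb P^1$. These have measure zero. So there is a linear form $x$ whose kernel is tangent to no $S_t$.

Join the two Hopf systems by a smooth family $(\rho_{E,t},K_{E,t})$. To do this, first identify the resolutions by any smooth trivialization. Two systems of discs around the same points of a sphere are isotopic relative to these points. Two retractions onto $E\cong S^2\subset\mathbb R^3$ are joined, near $E$, by their normalized convex combinations.

Let $\mathbf X$, $\mathbf E$ and $\mathbf K_E$ be the total spaces over $[0,1]$ of the resolutions, of a component $E$ and of the sets $K_{E,t}$. The retractions give a retraction $\rho_E$ of a neighbourhood of $\mathbf E$ onto $\mathbf E$. Choose a vector field $\eta_E$ on $\mathbf E$ that lifts $\partial_t$ and whose flow preserves $\mathbf K_E$. We define two kinds of local lifts of $\partial_t$ to $\mathbf X$.

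\emph{Along a path of special points.} There are coordinates $(u,v)$ along the whole path, holomorphic on each surface and smooth in $t$, in which the total transform is $\{uv=0\}$. Indeed, local equations whose differentials agree along the path can be glued by a partition of unity in $t$. By the choice of $x$, we have $x=\epsilon\,u^av^b$ with $\epsilon$ a unit and, say, $a\ge1$. We absorb $\epsilon$ into $u$. Take the field $\partial_t$ of the coordinates $(u,v,t)$, on a neighbourhood whose closure misses all the $\mathbf K_E$. It annihilates $x$.

\emph{Near any other point of $\mathbf E$.} Take a neighbourhood whose closure meets no other component of the total transform, and a local equation $u$ of $\mathbf E$. If $E\ne E_1$, choose $u$ so that $x$ is a power of $u$. The pair $(u,\rho_E)$ is a local diffeomorphism to $\C\times\mathbf E$. Take the field corresponding to $(0,\eta_E)$. It annihilates $x$ if $E\neq E_1$.

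Glue finitely many of these fields by a partition of unity. We get a lift $\xi$ of $\partial_t$ near the exceptional divisor, with the following properties:
\begin{itemize}
\item it is tangent to each component of the total transform;
\item it equals $\partial_t$ in the coordinates $(u,v,t)$ near each path of special points;
\item it is $\rho_E$-related to $\eta_E$ near $\mathbf K_E$;
\item it annihilates $x$ near $\mathbf E_2\cup\dots\cup\mathbf E_N$.
\end{itemize}
The exceptional divisor is compact and invariant. So the flow $\phi_t$ of $\xi$ is defined for all $t\in[0,1]$ on a neighbourhood of $\mc E$. It descends to an isotopy of conjugacies $h_t$ satisfying (ii). The second and third properties give (iv). The fourth gives (iii), by Lemma~\ref{lip}. Finally, the lifts of the $\phi_t$ to the real blow-ups trivialize the bundle $(M_{\mathbf q})$ along the path of clusters. So $h_1$ represents $\mu(\gamma)$.
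\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Number the branches of $S'$ by means of $\mf f$. Its cluster is then a point of $Y$. Choose a path $\gamma_0$ from the cluster of $S$ to this point. The class $\mu(\gamma_0)^{-1}\circ\mf f$ lies in $\Outm(\Gamma_S)$, so by Theorem~\ref{iso} it is the transport of a loop. Hence $\mf f=\mu(\gamma)$ for some path $\gamma$. Now apply Lemma~\ref{family} and Proposition~\ref{triv}.
\end{proof}

\section{The mapping class group of a curve germ}\label{s5}

We have shown that the markings are exactly the transports of paths. In particular, the set of markings of a curve by $S$ depends only on its cluster. These sets are the fibres of the covering $\mc Y_S^{\mar}$. By \eqref{incl}, Theorem~\ref{iso} and Proposition~\ref{triv},
\begin{equation}\label{all}
Q\;\cong\;\mc G_S^0=\Outm(\Gamma_S).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{B}]
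Loops in $\mc Y_S$ correspond to paths in $Y$ between two numberings of the cluster of $S$. So transport maps $\pi_1(\mc Y_S)$ onto $\mc G_S$. A loop with trivial transport fixes each meridian in homology, so it lifts to a loop in $Y$. By \eqref{all}, the kernel is the image of $\pi_1\GL$.

Thus $\mc Y_S^{\mar}$ is the connected covering of $Y$ whose fundamental group is the image of $\pi_1\GL$. The action of $\GL$ lifts to it. Let $Z$, $\wt Z$ and $Z^{\mar}$ be the homotopy quotients of $Y$, $\wt Y$ and $\mc Y_S^{\mar}$ by $\GL$. Then $Z^{\mar}$ is the universal covering of $Z$.

The map $\wt Z\to Z$ is a principal $G$-bundle, and $\wt Z\simeq\mathbf T\times\mc M$ by Proposition~\ref{theta}. Both $G$ and $\mathbf T\times\mc M$ are aspherical. Hence $\pi_jZ=0$ for $j\ge3$, and by Lemma~\ref{sigma},
\[
\pi_2Z\cong\ker\partial\cong\ker\kappa .
\]
If $n=1$, then $\ker\kappa=\Z$, and $Z^{\mar}$ is a $K(\Z,2)$. If $n\ge2$, every rupture component is an end of a chain, and the fibres at the two ends are independent by \eqref{string}. So $\kappa$ is injective and $Z^{\mar}$ is contractible. The fibration $\GL\to\mc Y_S^{\mar}\to Z^{\mar}$ then shows that the orbit maps are homotopy equivalences.
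\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By \eqref{all}, \eqref{Q}, \eqref{birman} and Lemma~\ref{sigma},
\[
\mc G_S^0\cong\prod_{D\in\mf R}A(D^\bullet)\times\coker\kappa .
\]
If $n=1$ there are no chains, and $\coker\kappa=0$. Let $n\ge2$. There are $n-1$ chains and $\kappa$ is injective, so $\coker\kappa$ has rank $2(n-1)-n=n-2$. Its torsion subgroup is isomorphic to the kernel of $\kappa\otimes\Q/\Z$.

By \eqref{string} and \eqref{kappa}, an element $k\in(\Q/\Z)^{\mf R}$ lies in this kernel if and only if
\[
\Delta_Ck_{D'}=0\quad\text{and}\quad k_D=-b_Ck_{D'}
\]
for each chain $C$ from $D$ to $D'$. Since $b_C$ is prime to $\Delta_C$, the elements $k_D$ and $k_{D'}$ then have the same order, which divides $\Delta_C$. So all the $k_D$ have a common order dividing $d$. Conversely, since $\mc J$ is a tree, each $k_{D_*}$ of order dividing $d$ extends to exactly one solution. The kernel is therefore $\Z/d\Z$.
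\end{proof}

\begin{ex}
Let $S$ be irreducible with $g\ge2$ Puiseux pairs. It has $g$ rupture components, all of valence $3$. So $\mc G_S\cong\Z^{g-2}\times\Z/d\Z$, which is infinite exactly when $g\ge3$. The resolution graph in the closing example of \cite{MM} has $g=2$ and one chain, with $l=0$. There the whole group $\mc G_S$ is trivial, in agreement with the vanishing of the Dehn twists observed in that paper.
\end{ex}

\begin{ex}
Let $S=\{xy(y-x^2)(x-y^2)=0\}$. There are two rupture components of valence $3$, joined by a chain made of one curve of self-intersection $-3$. So $\mc G_S^0\cong\Z/3\Z$.

This can be checked against Theorem~\ref{B}. A point of $Y$ consists of two distinct lines, each with an ordered pair of distinct $2$-jets of smooth curves tangent to it. Translating the first jet of each pair to the line retracts $Y$ onto the $\GL$-orbit of the cluster of $S$. The stabilizer consists of the maps $(x,y)\mapsto(\alpha x,\beta y)$ with $\beta=\alpha^2$ and $\alpha=\beta^2$. It is cyclic of order $3$. Thus $Y\simeq\GL/(\Z/3\Z)$, as the two theorems predict.
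\end{ex}

\begin{thebibliography}{99}

\bibitem{AC} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. \textbf{50} (1975).

\bibitem{BJ} H. Bass and R. Jiang, \emph{Automorphism groups of tree actions and of graphs of groups}, J. Pure Appl. Algebra \textbf{112} (1996).

\bibitem{Bir} J. Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Studies 82 (1974).

\bibitem{BDR} P. Boalch, J. Dou\c cot and G. Rembado, \emph{Twisted local wild mapping class groups: configuration spaces, fission trees and complex braids}, arXiv:2209.12695.

\bibitem{EN} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies 110 (1985).

\bibitem{Gen} Y. Genzmer, \emph{The Saito module and the moduli of a germ of curve in $(\C^2,0)$}, arXiv:2009.09194.

\bibitem{HK} A. Havens and R. Koytcheff, \emph{Spaces of knots in the solid torus, knots in the thickened torus, and links in the 3-sphere}, arXiv:2008.03192.

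\bibitem{Her} C. Hertling, \emph{$\mu$-constant monodromy groups and marked singularities}, Ann. Inst. Fourier \textbf{61} (2011); arXiv:1108.0546.

\bibitem{HP} W.-C. Hsiang and V. Pati, \emph{$L^2$-cohomology of normal algebraic surfaces I}, Invent. Math. \textbf{81} (1985).

\bibitem{KP} S. Kleiman and R. Piene, \emph{Enriques diagrams, arbitrarily near points, and Hilbert schemes}, Rend. Lincei Mat. Appl. \textbf{22} (2011).

\bibitem{Lev} G. Levitt, \emph{Automorphisms of hyperbolic groups and graphs of groups}, Geom. Dedicata \textbf{114} (2005).

\bibitem{MH} C. Maclachlan and W. J. Harvey, \emph{On mapping-class groups and Teichm\"uller spaces}, Proc. London Math. Soc. (3) \textbf{30} (1975).

\bibitem{MM} D. Mar\'in and J.-F. Mattei, \emph{Mapping Class Group d'un germe de courbe plane singuli\`ere}, arXiv:1004.2837. English version: \emph{Mapping class group of a plane curve germ}, Topology Appl. \textbf{158} (2011).

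\bibitem{MM2} D. Mar\'in and J.-F. Mattei, \emph{Topology of singular holomorphic foliations along a compact divisor}, arXiv:1206.2121.

\bibitem{MMS} D. Mar\'in, J.-F. Mattei and \'E. Salem, \emph{Topological moduli space for germs of holomorphic foliations}, arXiv:1705.05258.

\bibitem{Mum} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961).

\bibitem{NP} W. Neumann and A. Pichon, \emph{Lipschitz geometry of complex curves}, J. Singul. \textbf{10} (2014); arXiv:1302.1138.

\bibitem{Roe} J. Ro\'e, \emph{Varieties of clusters and Enriques diagrams}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004).

\bibitem{Ser} J.-P. Serre, \emph{Trees}, Springer (1980).

\bibitem{Wall} C. T. C. Wall, \emph{Singular points of plane curves}, London Math. Soc. Student Texts 63 (2004).

\bibitem{Zie} H. Zieschang, \emph{On the homeotopy groups of surfaces}, Math. Ann. \textbf{206} (1973).

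\end{thebibliography}

\end{document}
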